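# An optimal Murasugi–Tristram inequality for colored links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cimasoni and Florens bounded the slice genus of a μ-colored link by the values of its multivariable signature. Conway, Nagel and Toffoli extended their Murasugi–Tristram inequality to more points of the torus. We show that in these inequalities the absolute value of the signature can be replaced by the least number of polynomials whose signs add up to the signature. We also sharpen the contribution of double points. The new bound can be $2^\mu$ times the maximum of the old one, already for links with μ components, and this factor is the largest possible. By a realization theorem, the new bound is attained for every possible signature and nullity. We also determine exactly the set of points of the torus at which the inequalities hold.

## 1. Introduction

### 1.1. Known results

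Let $L=L_1\cup\dots\cup L_\mu\subset S^3$ be a μ-colored link with exterior $X_L$. Put $\mathbb T=(S^1\setminus\{1\})^\mu$, and let $\Lambda=\mathbb Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$ with the involution $\bar t_i=t_i^{-1}$. Cimasoni and Florens [CF] associate a Hermitian matrix $H$ over $\Lambda$ with a connected C-complex for $L$. The signature and nullity of $H(\omega)$ define link invariants $\sigma_L,\eta_L\colon\mathbb T\to\mathbb Z$.

All surfaces below are compact, oriented and locally flat. We consider three kinds.

* A *bounding surface* is a union $F=F_1\cup\dots\cup F_\mu\subset B^4$ of properly embedded surfaces without closed components, with $\partial F_i=L_i$, which meet only in transverse double points. We write $c$ for the number of double points and $m=\sum_i b_0(F_i)$.
* A *colored cobordism* $\Sigma=\Sigma_1\cup\dots\cup\Sigma_\mu\subset S^3\times[0,1]$ from $L$ to $L'$ is defined in the same way. Each component of each $\Sigma_i$ must meet both ends.
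* The *slice genus* $g_s(L)$ is the least total genus of a closed surface $P_1\sqcup\dots\sqcup P_\mu\subset S^4$ transverse to $S^3$ with $P_i\cap S^3=L_i$.

The known inequalities are

$$|\sigma_L(\omega)|+|\eta_L(\omega)-m+1|\le \sum_i b_1(F_i)+c,\tag{1}$$

$$|\sigma_L(\omega)|+\max(0,\mu-1-\eta_L(\omega))\le g_s(L),\tag{2}$$

$$|\sigma_L(\omega)-\sigma_{L'}(\omega)|+|\eta_L(\omega)-\eta_{L'}(\omega)|\le c-\sum_i\chi(\Sigma_i).\tag{3}$$

Inequalities (1), with $m=\mu$, and (2) are Theorems 7.2 and 7.3 of [CF]. There the surfaces are smooth, and the orders of the $\omega_i$ are powers of one prime. Building on Viro [Vi] and Nagel–Powell [NP], Conway, Nagel and Toffoli [CNT, Theorem 1.2 and Corollary 1.4] proved (1) and (3) for locally flat surfaces and for all $\omega$ in the larger set

$$\mathbb T_!=\{\omega\in\mathbb T:\ p(\omega)\neq0\text{ for all }p\in\Lambda\text{ with }p(1,\dots,1)=\pm1\}.$$

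For knots there is a better bound. Livingston [Li] estimated the rank of the Witt class of a knot over $\mathbb Q(t)$ by combining values and jumps of the signature at Galois conjugate points. His estimate is at most twice the maximum of $|\sigma_L|$. Multivariable Witt classes have recently been studied as concordance obstructions in [CCS] and [Si]. To my knowledge, (1)–(3) are the best genus bounds from the multivariable signature for $\mu\geq2$.

### 1.2. New results

Call $p\in\Lambda$ *symmetric* if $\bar p=p$. Such a polynomial is real on $\mathbb T$. Call two points of $\mathbb T$ *conjugate* if the same elements of $\Lambda$ vanish at both, and write $[\omega]$ for the conjugacy class of $\omega$. The *generic* points, those with algebraically independent coordinates, form a single class. This class is dense and lies in $\mathbb T_!$.

**Definition.** Let $f$ be an integer-valued function defined on $[\omega]$. Its *length* $\ell_\omega(f)$ is the least $r$ such that
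$$f=\operatorname{sgn}p_1+\dots+\operatorname{sgn}p_r\quad\text{on }[\omega]$$
for some symmetric $p_j\in\Lambda$. It is $\infty$ if there is no such expression. We write $\ell(L)$ for $\ell_\omega(\sigma_L)$ with $\omega$ generic.

Clearly $\ell_\omega(f)\ge\max_{[\omega]}|f|$.

**Theorem 1.** *Let $\omega\in\mathbb T_!$.*

*(a) Let $F$ be a bounding surface for $L$, and let $b_0(F),b_1(F)$ be the Betti numbers of the union $F$. Then*
$$\ell_\omega(\sigma_L)+|\eta_L(\omega)-b_0(F)+1|\le b_1(F).$$

*(b) $\ \ell_\omega(\sigma_L)+\max(0,\mu-1-\eta_L(\omega))\le g_s(L)$.*

*(c) For every colored cobordism $\Sigma$ from $L$ to $L'$,*
$$\ell_\omega(\sigma_L-\sigma_{L'})+|\eta_L(\omega)-\eta_{L'}(\omega)|\le c-\sum_i\chi(\Sigma_i).$$

Since $b_1(F)=\sum_i b_1(F_i)+c-(m-b_0(F))$, part (a) implies (1). When $\eta_L(\omega)\ge b_0(F)$, it improves (1) by
$$2\min\big(\eta_L(\omega)-b_0(F)+1,\ m-b_0(F)\big)$$
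even if the length is replaced by $|\sigma_L(\omega)|$.

The main gain comes from the length, for which we give an explicit lower bound. Let $x_1,\dots,x_\mu\in\Lambda$ be symmetric polynomials that vanish at $z\in\mathbb T$ and satisfy $\det(\partial x_i/\partial t_j)(z)\ne0$. They are local coordinates on $\mathbb T$ at every $z'\in[z]$. Fix positive reals $w_1,\dots,w_\mu$ that are linearly independent over $\mathbb Q$. For $\varepsilon\in\{\pm1\}^\mu$, let $s_{z'}(\varepsilon)$ be the limit of $\sigma_L$ at $z'$ along the curve $x_i=\varepsilon_iu^{w_i}$, $u\to0^+$. For $I\subset\{1,\dots,\mu\}$ put
$$c_I(z')=2^{-\mu}\sum_\varepsilon s_{z'}(\varepsilon)\prod_{i\in I}\varepsilon_i .$$

**Theorem 2.** *These limits exist, and*
$$\ell(L)\ \ge\sum_{I\subset\{1,\dots,\mu\}}\ \max_{z'\in[z]}|c_I(z')|.$$

For knots this is Livingston's estimate. For $\mu\ge2$ there is a gain even at a single point. Suppose that the signature takes the values $2,2,2,-2$ in the four quadrants where two walls cross. Then all four $|c_I|$ equal $1$, so the bound is $4$ instead of $2$.

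For a link with μ components, colored by its components, let $g_4(L)$ be the least total genus of μ disjoint connected surfaces in $B^4$ bounded by the components.

**Theorem 3.** *(a) For all $\mu,n\ge1$ there is a μ-component link $L$ with $\eta_L=\mu-1$ on $\mathbb T_!$ and*
$$\max_{\mathbb T_!}|\sigma_L|=2n,\qquad \ell(L)=g_s(L)=2g_4(L)=2^{\mu}\cdot 2n .$$

*(b) Let $\omega\in\mathbb T$, and let $d\le\mu$ be the transcendence degree of $\mathbb Q(\omega)$. If $\ell_\omega(f)<\infty$, then $\ell_\omega(f)\le2^d\max_{[\omega]}|f|$.*

For the links in (a), inequality (1) gives only $g_4\ge n$. Theorems 1 and 2 give the exact value $g_4=2^\mu n$.

The last theorem shows that neither the conclusion of Theorem 1(a),(b) nor the hypothesis on $\omega$ can be improved.

**Theorem 4.** *(a) Let $\omega\in\mathbb T_!$, let $f\colon[\omega]\to\mathbb Z$ have finite length, and let $n\ge0$ be an integer. Then, with $L$ ranging over μ-colored links,*
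$$\min\{g_s(L):\ \sigma_L|_{[\omega]}=f,\ \eta_L(\omega)=n\}=\ell_\omega(f)+\max(0,\mu-1-n).$$
*Some minimizing link also has a bounding surface that gives equality in Theorem 1(a).*

*(b) Let $\omega\in\mathbb T\setminus\mathbb T_!$. There is a μ-colored link $L$ whose $2\mu$ components bound disjoint smooth discs in $B^4$, with $\sigma_L(\omega)>0$ and $\eta_L(\omega)>2\mu-1$. Thus (1), (2), (3) and the concordance invariance of $\sigma_L$ and of $\eta_L$ all fail at $\omega$.*

In (a) the number of components of $L$ is not prescribed, and no optimality is claimed for a fixed number of components. For $\mu=1$, the failure in (b) is due to Cha and Livingston [CL]. All our constructions are smooth, so the theorems hold in both the smooth and the locally flat category.

The idea of using the rank of a form over a function field is Livingston's. Minimal expressions as sums of signs were studied in real algebraic geometry by Bonnard [Bo1, Bo2]. Theorem 3(b) is an analogue over $\mathbb Q$ of her bounds over $\mathbb R$.

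## 2. Proof of Theorem 1

### 2.1. Coefficients

Fix $\omega\in\mathbb T$. The field $\Bbbk=\mathbb Q(\omega_1,\dots,\omega_\mu)$ is stable under complex conjugation. Put $K=\Bbbk\cap\mathbb R$. The points $\omega'\in[\omega]$ correspond, by $\omega'=\iota(\omega)$, to the embeddings $\iota\colon\Bbbk\to\mathbb C$ that commute with conjugation.

Each $a\in K$ defines a function $\operatorname{sgn}a\colon\omega'\mapsto\operatorname{sgn}\iota(a)$ on $[\omega]$. If $a=p(\omega)/q(\omega)$ with $p,q\in\Lambda$, this function is the sign of the symmetric polynomial $p\bar q+\bar pq$. Hence

$$\ell_\omega(f)=\min\Big\{r:\ f=\sum_{j=1}^r\operatorname{sgn}a_j,\ a_j\in K^\times\Big\}.\tag{4}$$

Let $W$ be the exterior of a surface of one of the three kinds in §1.1. The group $H_1(W;\mathbb Z)$ is free on the meridians of the components of the surfaces of each color. Sending meridians of color $i$ to $\omega_i$ defines a local system with fibre $\Bbbk$. Homology is taken with these coefficients unless others are shown.

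Let $h_i(W)=\dim H_i(W)$, and let $r(W)$ be the rank of the Hermitian intersection form on $H_2(W)$. Extending scalars along $\iota$ gives the usual complex intersection form twisted by $\omega'$. Let $\sigma_W(\omega')$ be its signature. Diagonalizing the form over $\Bbbk$ and using (4), we get

$$\ell_\omega(\sigma_W)\le r(W).\tag{5}$$

We use the following result of [CNT, Proposition 1.1 and §3], which extends [CF, Theorem 6.1]. If $W$ is the exterior of a bounding surface for $L$, then for every $\omega\in\mathbb T$,

$$\sigma_L(\omega)=\sigma_W(\omega),\qquad \eta_L(\omega)=\dim H_1(X_L).\tag{6}$$

The case of disconnected $F_i$ follows from the connected case. Give each component its own color, and repeat the coordinates of $\omega$ accordingly. The boundaries of disjoint components have linking number zero, so the signature is unchanged by [CF, Proposition 2.5].

### 2.2. The rank of the intersection form

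Let $N\subset\partial W$ be the frontier of the neighbourhood of the surface. It has one component for each connected component of the union of the surfaces. It consists of products (surface)$\,\times S^1$ glued along tori, and the $S^1$ factors are meridians. Since $\omega_i\neq1$, these products and tori are acyclic. Hence $H_*(N)=H_*(\partial N)=0$, as in [Vi]. By Mayer–Vietoris, $H_1(\partial W)$ is the direct sum of the groups $H_1(X_L)$ over the link exteriors contained in $\partial W$.

**Lemma 5.** $\ r(W)=\chi(W)+2h_1(W)-\dim H_1(\partial W)$.

*Proof.* We have $H_0(W)=H_0(\partial W)=H_4(W)=0$. By duality, $\dim H_i(W,\partial W)=h_{4-i}$. In the exact sequence
$$H_2(W)\to H_2(W,\partial W)\to H_1(\partial W)\to H_1(W)\to H_1(W,\partial W)\to0$$
the first map has rank $r(W)$. Therefore $r(W)=h_2-\dim H_1(\partial W)+h_1-h_3$. Now substitute $\chi(W)=-h_1+h_2-h_3$. ∎

**Lemma 6.** *Let $\omega\in\mathbb T_!$.*

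*(i) If $X_L\subset W$ and $H_1(X_L;\mathbb Z)\to H_1(W;\mathbb Z)$ is onto, then $h_1(W)\le\eta_L(\omega)$.*

*(ii) If $N'$ is a union of $s$ components of $N$ and $H_1(N';\mathbb Z)\to H_1(W;\mathbb Z)$ is onto, then $h_1(W)\le s-1$.*

*Proof.* We first recall a standard determinant argument (see [NP, CNT]). Let $Y\to W$ be a map from a finite connected complex that is onto on $H_1(-;\mathbb Z)$. Up to homotopy, $(W,Y)$ is a finite CW pair without relative $0$-cells. The boundary map $C_2(W,Y;\Lambda)\to C_1(W,Y;\Lambda)$ becomes onto at $t=(1,\dots,1)$. So some integral combination $p$ of its maximal minors has $p(1,\dots,1)=1$. Since $p(\omega)\ne0$, the boundary map is also onto at $\omega$. Thus $H_1(W,Y)=0$, and $h_1(W)\le\dim H_1(Y)$.

For (i), take $Y=X_L$. For (ii), let $Y$ be $N'$ together with $s-1$ arcs in $W$ that connect its components. Since $N'$ is acyclic, $H_1(Y)\cong H_1(Y,N')$, which has dimension $s-1$. ∎

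### 2.3. The three inequalities

*(a)* Let $W$ be the exterior of $F$, and write $\eta=\eta_L(\omega)$. Then $\chi(W)=1-b_0(F)+b_1(F)$ and $\dim H_1(\partial W)=\eta$. Both $X_L$ and $N$ contain meridians of all the components. So Lemma 6 gives $h_1(W)\le\min(\eta,\,b_0(F)-1)$. By Lemma 5 and the identity $2\min(a,b)-a-b=-|a-b|$,

$$r(W)\le b_1(F)-|\eta-b_0(F)+1|.\tag{7}$$

Now apply (5) and (6).

*(b)* Let $P\subset S^4$ be a closed surface as in the definition of $g_s(L)$. Discard the components that miss $S^3$. Suppose that $m\ge\mu$ components remain, with total genus $g$, and let $W$ be their exterior. Then $\chi(W)=2-2m+2g$ and $H_1(\partial W)=0$. Lemma 6 gives $h_1(W)\le\min(\eta,m-1)$. By Lemma 5,
$$r(W)\le2g-2\max(0,m-1-\eta)\le2g-2\max(0,\mu-1-\eta).$$

The sphere $S^3$ cuts $W$ into two pieces $W_+$ and $W_-$. Up to orientation, each is the exterior of a bounding surface for $L$. So $r(W_\pm)\ge\ell_\omega(\sigma_L)$ by (5) and (6). The intersection form of $W$ pulls back to the orthogonal sum of the forms of $W_+$ and $W_-$. Hence $r(W)\ge r(W_+)+r(W_-)\ge2\ell_\omega(\sigma_L)$, and (b) follows.

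*(c)* Let $W$ be the exterior of $\Sigma$. Then $\chi(W)=c-\sum_i\chi(\Sigma_i)$ and $\dim H_1(\partial W)=\eta_L(\omega)+\eta_{L'}(\omega)$. Lemma 6(i) applies at both ends, so Lemma 5 gives
$$r(W)\le c-\sum_i\chi(\Sigma_i)-|\eta_L(\omega)-\eta_{L'}(\omega)|.$$
Gluing $\Sigma$ to a bounding surface for $L$ gives a bounding surface for $L'$. The exteriors are glued along $X_L$, and $\partial X_L$ is acyclic. So the twisted signatures add, by Novikov–Wall additivity [CNT, §2.3]. By (6), $\sigma_W=\sigma_{L'}-\sigma_L$ on $[\omega]$. Now apply (5). ∎

## 3. Proof of Theorem 2

By (5) and (6), $r=\ell(L)$ is finite. Write $\sigma_L=\sum_{j=1}^r\operatorname{sgn}p_j$ at generic points, with $p_j\neq0$ symmetric. Let $\Delta$ be a nonzero minor of $H$ of the largest possible size, with $\Delta=1$ if $H=0$. Put $\Theta=\Delta\bar\Delta\,p_1\cdots p_r$.

On the open set $\{\Theta\ne0\}$ the matrix $H$ has constant rank. So both $\sigma_L$ and $\sum_j\operatorname{sgn}p_j$ are locally constant there. Generic points are dense, so the two functions agree on this set.

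Let $p\ne0$ be symmetric. By the formal inverse function theorem, the Taylor series $\sum_\alpha e_\alpha x^\alpha$ of $p$ at $z$ has coefficients in $\mathbb Q(z)$. By the uniqueness in that theorem, the Taylor series of $p$ at $z'=\iota(z)$ is $\sum_\alpha\iota(e_\alpha)x^\alpha$. These series are real, convergent and nonzero.

Among the $\alpha$ with $e_\alpha\ne0$, exactly one minimizes $\sum_i w_i\alpha_i$, and it does not depend on $z'$. For this $\alpha$, put $I(p)=\{i:\alpha_i\text{ is odd}\}$. The corresponding monomial dominates along the curve $x_i=\varepsilon_iu^{w_i}$ at $z'$. So for small $u>0$,
$$\operatorname{sgn}p=\operatorname{sgn}\iota(e_\alpha)\prod_{i\in I(p)}\varepsilon_i .$$

Taking $p=\Theta$ shows that the curves eventually lie in $\{\Theta\neq0\}$. Taking $p=p_j$ then shows that the limits exist and have the form
$$s_{z'}(\varepsilon)=\sum_{j=1}^r\pm\prod_{i\in I(p_j)}\varepsilon_i ,$$
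with signs that do not depend on $\varepsilon$. By orthogonality of the characters of $\{\pm1\}^\mu$,
$$|c_I(z')|\le\#\{j: I(p_j)=I\}\quad\text{for every }z'\in[z].$$
Summing over $I$ proves the theorem. ∎

## 4. Realizing intersection forms

Let $U=U_1\cup\dots\cup U_\mu$ be the μ-component unlink. Let $D=D_1\sqcup\dots\sqcup D_\mu\subset B^4$ be its standard discs. Their exterior $Z$ is homotopy equivalent to a wedge of μ circles.

Let $S_0\subset X_U$ be a union of discs, unknotted untwisted annuli, and standard once-punctured tori, lying in disjoint balls. Give each component a color. Each component is a disc with at most two bands, and the cores of the bands give a basis $(\gamma_j)$ of $H_1(S_0;\mathbb Z)$. Put $\tau_j=t_i$ if $\gamma_j$ has color $i$.

Let $G_0$ be the block diagonal matrix with a block $(0)$ for each annulus and a block
$$\begin{pmatrix}0&1-t_i\\1-\bar t_i&0\end{pmatrix}$$
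for each punctured torus of color $i$.

**Lemma 7.** *Let $B$ be any Hermitian matrix over $\Lambda$ of the same size as $G_0$, and put*
$$G_{jk}=(G_0)_{jk}+(1-\tau_j)(1-\bar\tau_k)B_{jk}.$$
*By twisting bands of $S_0$ and passing bands through each other, one obtains an embedded surface $S\subset X_U$ with the following property. Let $F_0$ be the disjoint union of $D$ and a copy of $S$ pushed into $Z$, and let $W_0$ be its exterior. Then for every $\omega\in\mathbb T$, the matrix $G(\omega)$ represents the intersection form on $H_2(W_0)$, and*
$$\eta_{\partial F_0}(\omega)=\operatorname{null}G(\omega)+\mu-1+b_0(S).$$

*Proof.* **Step 1: the surface.** Consider two disjoint null-homotopic curves in $X_U$, with chosen lifts to the $\mathbb Z^\mu$-cover. The lifts bound 2-chains in the cover of $Z$. Let $\operatorname{lk}\in\Lambda$ be the equivariant intersection number of these chains. It is well defined because $H_2(Z;\Lambda)=0$, and it is Hermitian.

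Suppose that $S$ is an embedded surface obtained from $S_0$ by a homotopy in $X_U$. Lift the components of $S_0$, and carry the lifts along the homotopy. Put $V_{jk}=\operatorname{lk}(\gamma_j^+,\gamma_k)$, where $+$ denotes the push-off to a fixed side of each component. The side is specified in Step 2. For $S_0$ itself, $V$ is an ordinary Seifert matrix $V_0$. We order and orient the cores so that its blocks are $(0)$ and $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.

Let $E_{jk}$ be the matrix units. A full twist in band $j$ adds $\pm E_{jj}$ to $V$. Next, push a finger of band $j$ along an arc in $X_U\setminus S$, and pass it through band $k$, where $k=j$ is allowed. This adds $\pm(gE_{jk}+g^{-1}E_{kj})$ to $V$. The monomial $g$ is determined by the arc. Any $g$ and either sign can be obtained, since the arc may wind around $U$ in any way.

These matrices generate the additive group of Hermitian matrices over $\Lambda$. So we can arrange that $V=V_0+B$. The inclusion $S\subset X_U$ remains null-homotopic.

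**Step 2: the homology.** We use the classical description of the exterior of a pushed-in surface (compare [CF, Proposition 6.5]). Cutting $W_0$ along the trace of the push gives a copy of $Z$. Let $S\times[-2,2]\subset\partial Z$ be a bicollar. Then $W_0$ is recovered from $Z$ by identifying $(s,u)$ with $(s,-u)$ for $1\le u\le2$.

The local system on $W_0$ is that of $Z$, glued by $\omega_i^{\pm1}$ over the components of $S$ of color $i$. We choose the positive side of each component so that the twisted cycle $\gamma_j\times\{u\}$ is identified with $\tau_j\cdot(\gamma_j\times\{-u\})$. Here and below, elements of $\Lambda$ are evaluated at $\omega$.

The local system is trivial on $S$, and $H_1(S)\to H_1(Z)$ is zero. Also $H_0(Z)=H_2(Z)=0$ and $h_1(Z)=\mu-1$. So the Mayer–Vietoris sequence gives
$$H_2(W_0)\cong H_1(S),\qquad h_1(W_0)=\mu-1+b_0(S).$$
Let $C_j^u$ be a twisted 2-chain in $Z$ bounded by $\gamma_j\times\{u\}$. A basis of $H_2(W_0)$ is given by the cycles $\hat\gamma_j=C_j^{u}-\tau_jC_j^{-u}$, for any $u\in(1,2)$.

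**Step 3: the form.** Use $u=4/3$ for $\hat\gamma_j$ and $u=5/3$ for $\hat\gamma_k$. The intersection number $C_j^u\cdot C_k^v$ equals $V_{jk}$ if $u>v$, and $\overline{V_{kj}}$ if $u<v$. Therefore
$$\hat\gamma_j\cdot\hat\gamma_k=\overline{V_{kj}}-\bar\tau_kV_{jk}-\tau_j\overline{V_{kj}}+\tau_j\bar\tau_kV_{jk}=(1-\tau_j)\big(\overline{V_{kj}}-\bar\tau_kV_{jk}\big).$$
Substituting $V=V_0+B$ gives $G_{jk}$. The formula for the nullity follows from Lemma 5, since $\chi(W_0)=1-\mu-b_0(S)+b_1(S)$. ∎

We shall enlarge $F_0$ by adding bands. The next lemma controls the effect on the signature.

**Lemma 8.** *Let $F$ be a bounding surface obtained from $F_0$ by attaching a surface in an outer collar of $B^4$, and let $W$ be its exterior. Then $r(W)\ge r(W_0)$. If equality holds, then $\sigma_{\partial F}=\sigma_{\partial F_0}$ on $[\omega]$.*

*Proof.* The inclusion $W_0\subset W$ preserves intersection numbers. So a maximal nondegenerate subspace of $H_2(W_0)$ embeds isometrically in $H_2(W)$, as an orthogonal summand. If the ranks are equal, the form vanishes on the complementary summand. Now apply (6). ∎

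From now on, put $y(t)=2-t-t^{-1}$ and $y_i=y(t_i)=(1-t_i)(1-\bar t_i)$. Each $y_i$ is positive on $\mathbb T$.

## 5. Proof of Theorem 4

*(a)* Write $\ell=\ell_\omega(f)$ and $f=\sum_{j=1}^{\ell}\operatorname{sgn}p_j$. By minimality, $p_j(\omega)\ne0$. Put
$$e=\max(0,n-\mu+1),\qquad k=\max(0,\mu-1-n),$$
so that $n=\mu-1+e-k$.

Apply Lemma 7 to $\ell$ annuli and $e$ discs, all of color 1, with $B=\operatorname{diag}(p_j)$. Then $G=y_1B$. So $r(W_0)=\ell$, and $\sigma_{\partial F_0}=f$ on $[\omega]$.

In an outer collar, add $k$ small annuli of color 1 whose cores are meridians of $U_2,\dots,U_{k+1}$. Then join each of the $\ell+k$ annuli to $D_1$ by one band, respecting orientations. The result is an embedded bounding surface $F$ for a link $L$, with
$$b_0(F)=\mu+e,\qquad b_1(F)=\ell+k.$$
Its exterior $W$ has $\chi(W)=\ell-n$.

Let $N'$ be the union of the components of $N$ other than those around $D_2,\dots,D_{k+1}$. It has $\mu+e-k=n+1$ components. For $2\le i\le k+1$, consider a push-off of the core of the new annulus around $U_i$. It lies in $N'$. In $H_1(W;\mathbb Z)$ it equals a meridian of $D_i$ plus a multiple of a meridian of $D_1$. Hence $H_1(N';\mathbb Z)\to H_1(W;\mathbb Z)$ is onto.

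Lemma 6 now gives $h_1(W)\le\min(n,\eta_L(\omega))$. By Lemmas 8 and 5,
$$\ell\le r(W)\le\ell-|\eta_L(\omega)-n|.$$
So $\eta_L(\omega)=n$ and $r(W)=\ell$. By Lemma 8, $\sigma_L=f$ on $[\omega]$.

Since $|n-b_0(F)+1|=k$, the surface $F$ gives equality in Theorem 1(a). The double of $F$ in $S^4$ has total genus $b_1(F)$, so $g_s(L)\le\ell+k$. Theorem 1(b) gives the reverse inequality for every link with the prescribed signature and nullity.

*(b)* Choose $p\in\Lambda$ with $p(1,\dots,1)=1$ and $p(\omega)=0$. Write $p=1+\sum_j q_j(1-\bar t_j)$ with $q_j\in\Lambda$.

Let $S_0$ consist of one punctured torus of each color $i$, with cores $a_i,b_i$. Apply Lemma 7 with
$$B(a_i,a_j)=0,\qquad B(a_i,b_j)=q_j,\qquad B(b_i,b_j)=\delta_{ij}.$$
In Step 1 of that lemma, this matrix can be realized by moving and twisting only the bands $b_j$. Then $U\cup a_1\cup\dots\cup a_\mu$ is still an unlink, and $S$ induces the zero framing on each $a_i$.

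Place $S$ in a concentric sphere just inside $\partial B^4$. The unlink bounds disjoint discs further inside. Surger $S$ along the discs bounded by the $a_i$. This shows that the $2\mu$ components of $L=U\cup\partial S$ bound disjoint smooth discs.

In the basis $a_1,\dots,a_\mu,b_1,\dots,b_\mu$ we have
$$G=\begin{pmatrix}0&C\\ \bar C^{T}&Y\end{pmatrix},\qquad Y=\operatorname{diag}(y_i),\qquad C_{ij}=(1-t_i)\big(\delta_{ij}+q_j(1-\bar t_j)\big).$$
The matrix $(\delta_{ij}+q_j(1-\bar t_j))$ is the identity plus a matrix of rank at most one. Hence $\det C=p\prod_i(1-t_i)$, and $C(\omega)$ is singular.

The matrix $Y(\omega)$ is positive definite, and $G(\omega)$ is congruent to $(-CY^{-1}\bar C^T\oplus Y)(\omega)$. So the signature and the nullity of $G(\omega)$ both equal $\mu-\operatorname{rank}C(\omega)>0$. By Lemma 7 and (6), $\sigma_L(\omega)>0$ and $\eta_L(\omega)>2\mu-1$. On the other hand, $L$ is concordant to the $2\mu$-component unlink, which has signature $0$ and nullity $2\mu-1$. ∎

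## 6. Proof of Theorem 3(a)

**A block of genus one.** Let $p=1+y_1q$ and $p'=1+y_1q'$, with $q,q'$ symmetric. For a punctured torus of color 1, take
$$B=\begin{pmatrix}p&(1-t_1)q\\(1-\bar t_1)q&q-q'\end{pmatrix}.\qquad\text{Then}\qquad G=\begin{pmatrix}y_1p&(1-t_1)p\\(1-\bar t_1)p&p-p'\end{pmatrix}.$$
This is the Gram matrix of the vectors $(1-t_1,0)$ and $(1,1)$ for the diagonal form $\langle p,-p'\rangle$. So $G(\omega)$ is congruent to $\langle p(\omega),-p'(\omega)\rangle$ for all $\omega\in\mathbb T$. It is nonsingular on $\mathbb T_!$, because $p$ and $p'$ take the value $1$ at $(1,\dots,1)$.

**The polynomials.** Let $M=2^\mu$ and $\Phi(t)=t^M-1+t^{-M}$. The polynomial $t^M\Phi(t)$ is the cyclotomic polynomial of order $6M$. Label its $M$ roots in the upper half plane as $\zeta_I$, for $I\subset\{1,\dots,\mu\}$. The points $z_I=(\zeta_I,\dots,\zeta_I)$ are all conjugate. Put
$$x_i=\Phi(t_1)+y_1(y_i-y_1),\qquad i=1,\dots,\mu .$$
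These polynomials are symmetric, are congruent to $1$ modulo $y_1$, and vanish at every $z_I$. Their Jacobian matrix at $z_I$ is triangular. Its diagonal entries are $\Phi'(\zeta_I)$ and $y(\zeta_I)y'(\zeta_I)$, which are nonzero.

The numbers $y(\zeta_I)\in(0,4)$ are distinct. Choose pairwise disjoint intervals $[u_I,v_I]\subset(0,4)$ with rational endpoints and $u_I<y(\zeta_I)<v_I$. Put
$$a_I=1+A\,y_1(y_1-u_I)(y_1-v_I).$$
Here the positive integer $A$ is chosen divisible enough that $a_I\in1+y_1\Lambda$, and large enough that $a_I(z_I)<0$, for all $I$. We have $a_I\ge1$ wherever $y_1\notin[u_I,v_I]$.

Set $p_I=\prod_{i\in I}x_i$ and $p_I'=a_Ip_I$. Both are congruent to $1$ modulo $y_1$. Define
$$f=n\sum_I(\operatorname{sgn}p_I-\operatorname{sgn}p'_I)=n\sum_I(1-\operatorname{sgn}a_I)\operatorname{sgn}p_I .$$
At each point of $\mathbb T$ at most one term of the last sum is nonzero, so $|f|\le2n$. Near $z_I$ we have

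$$f=2n\prod_{i\in I}\operatorname{sgn}x_i.\tag{8}$$

**The link.** Apply Lemma 7 with $n$ blocks of genus one for each pair $(p_I,p_I')$. Join each of the $2^\mu n$ punctured tori to $D_1$ by one band in an outer collar. This gives a bounding surface $F$ made of μ disjoint connected surfaces of total genus $2^\mu n$. Its boundary $L$ has μ components.

Let $\omega\in\mathbb T_!$. Then $r(W_0)=2^{\mu+1}n=b_1(F)$. By Lemma 8 and (7),
$$b_1(F)\le r(W)\le b_1(F)-|\eta_L(\omega)-\mu+1|.$$
So $\eta_L(\omega)=\mu-1$, and $\sigma_L(\omega)=f(\omega)$ by Lemma 8. Since $\mathbb T_!$ is dense, (8) gives $\max_{\mathbb T_!}|\sigma_L|=2n$.

As in §3, $\sigma_L=f$ outside the zero set of a nonzero symmetric polynomial. So the limits in Theorem 2 can be computed from $f$. By (8), $c_I(z_I)=2n$ for every $I$. Theorem 2, Theorem 1(b) and doubling now give
$$2^{\mu+1}n\le\ell(L)\le g_s(L)\le2g_4(L)\le 2^{\mu+1}n .\qquad∎$$

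## 7. Proof of Theorem 3(b)

A field is *real* if it has an ordering. A nondegenerate quadratic form $\langle a_1,\dots,a_r\rangle$ over a real field is *weakly isotropic* if $\sum_j a_js_j=0$ for some sums of squares $s_j$, not all zero. We use three standard results about a field $E$, all of which can be found in [EP].

* **Bröcker–Prestel theorem** [Br, Pr]. Let $\varphi$ be a nondegenerate form over a real field $E$. Suppose that $\varphi$ is indefinite at every ordering, and is weakly isotropic over the henselization at every nontrivial valuation with real residue field. Then $\varphi$ is weakly isotropic.
* **Baer–Krull theorem.** Let $v$ be a valuation of $E$ with value group $\Gamma$. Let $\pi_1,\dots,\pi_s\in E$ have values that form a basis of $\Gamma/2\Gamma$. Given an ordering of the residue field and signs $\varepsilon_i$, there is an ordering of $E$ in which every unit has the sign of its residue and $\pi_i$ has sign $\varepsilon_i$.
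* **Dimension inequality.** Let $v$ be trivial on $\mathbb Q$. Then the rational rank of $\Gamma$ plus the transcendence degree of the residue field is at most the transcendence degree of $E$.

**Lemma 9.** *Let $E$ be a real field of transcendence degree at most $d$ over $\mathbb Q$. Let $\varphi$ be a nondegenerate form over $E$ that is not weakly isotropic. Then $\dim\varphi\le2^d|\operatorname{sign}\varphi|$ at some ordering of $E$.*

*Proof.* We use induction on $d$. If $\varphi$ is definite at some ordering, we are done. Otherwise the Bröcker–Prestel theorem gives a nontrivial valuation with real residue field $\bar E$ such that $\varphi$ is not weakly isotropic over the henselization.

This valuation is trivial on $\mathbb Q$, since $\bar E$ has characteristic zero. Its value group $\Gamma$ has rational rank $\rho\ge1$, and $\bar E$ has transcendence degree at most $d-\rho$. In particular, this case does not occur when $d=0$. As $\Gamma$ is torsion free, $s=\dim_{\mathbb F_2}\Gamma/2\Gamma\le\rho$.

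After multiplying the entries of $\varphi$ by squares, write
$$\varphi=\bigoplus_{J\subset\{1,\dots,s\}}\Big(\prod_{i\in J}\pi_i\Big)\varphi_J ,$$
where each $\varphi_J$ is diagonal with unit entries. By Hensel's lemma, no residue form $\bar\varphi_J$ is weakly isotropic. Choose $J_0$ with $\dim\varphi_{J_0}\ge2^{-\rho}\dim\varphi$. By induction, $\bar E$ has an ordering at which $|\operatorname{sign}\bar\varphi_{J_0}|\ge2^{-d}\dim\varphi$.

At the Baer–Krull lifts of this ordering, the signatures of $\varphi$ are
$$\sum_J\operatorname{sign}\bar\varphi_J\prod_{i\in J}\varepsilon_i,\qquad\varepsilon\in\{\pm1\}^s.$$
Multiplying by $\prod_{i\in J_0}\varepsilon_i$ and averaging over $\varepsilon$ gives $\operatorname{sign}\bar\varphi_{J_0}$. So one of these signatures has absolute value at least $2^{-d}\dim\varphi$. ∎

We now prove Theorem 3(b), with the notation of §2.1. If $\Bbbk=K$, then $[\omega]=\{(-1,\dots,-1)\}$ and the statement is trivial.

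Otherwise $\Bbbk=K(\xi)$, where $\xi^2=-\delta$ and $\delta=\xi\bar\xi\in K$. Put $E=K(\sqrt\delta)\subset\mathbb R$. The embeddings $K\to\mathbb R$ that come from points of $[\omega]$ are exactly those that make $\delta$ positive. Equivalently, they are the restrictions of real embeddings of $E$. All extensions to $E$ of such an embedding are real.

Write $f=\sum_{j=1}^r\operatorname{sgn}a_j$ with $a_j\in K^\times$ and $r=\ell_\omega(f)$.

*The form $\langle a_1,\dots,a_r\rangle$ is not weakly isotropic over $E$.* Suppose that $\sum_j a_js_j=0$, with the $s_j$ sums of squares in $E$, not all zero. Take the trace to $K$. If $s_j\neq0$, then $\operatorname{Tr}s_j$ is positive at every point of $[\omega]$, so we may replace $a_j$ by $a_j\operatorname{Tr}s_j$. After renumbering, we obtain an expression for $f$ with $r$ terms in which $a_1+\dots+a_k=0$ for some $k\ge2$.

If $a_1+a_2\ne0$, replace $a_1,a_2$ by $a_1+a_2$ and $a_1a_2(a_1+a_2)$. This preserves the sum of the signs and lowers $k$. Eventually two terms are opposite and can be deleted. This contradicts the minimality of $r$.

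By Lemma 9, $E$ has an ordering in which $|\sum_j\operatorname{sgn}a_j|\ge2^{-d}r$. It remains to find a real embedding of $E$ that gives the $a_j$ the same signs.

Write $E=\mathbb Q(u_1,\dots,u_d,v)$, where $u$ is a transcendence basis. Let $R(u,v)$ be the minimal polynomial of $v$ over $\mathbb Q(u)$, with denominators cleared. Write $a_j=A_j(u,v)/Q(u)$ with polynomials $A_j$ and $Q$. Consider the conditions $R=0$, $\partial R/\partial v\ne0$ and $Q\ne0$, together with the prescribed signs of the $A_jQ$.

These conditions have a solution in the real closure of $E$ at our ordering. By Tarski's transfer principle they have a solution in $\mathbb R$. By the implicit function theorem, we can perturb this solution so that $u_1,\dots,u_d$ are algebraically independent. It then defines a real embedding of $E$, and hence a point $\omega'\in[\omega]$ with $|f(\omega')|\ge2^{-d}r$. ∎
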